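\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{rmrk}{Remark}
\newcommand{\E}{\operatorname{E}}
\newcommand{\HH}{\mathbb H}
\newcommand{\KK}{\mathbb K}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\TV}{d_{\mathrm{TV}}}
\newcommand{\cum}{\operatorname{cum}}

\title{Universality of the correlogram and the null distribution of general white noise tests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We show that the joint law of nearly $n$ standardized sample autocovariances of a weakly dependent time series of length $n$ is asymptotically determined by its spectral density. For multivariate series with light tails, geometrically decaying dependence and a continuous component, the first $p$ of them are within $(\log n)^{O(1)}\sqrt{p/n}$ in total variation of those of the Gaussian series with the same spectrum. The exponent of $p/n$ is optimal, and the result extends far beyond $p\approx\sqrt n$, where joint normality breaks down. As a consequence, after the first few lags are studentized, the correlogram of a weak white noise is indistinguishable from that of independent Gaussian noise. Every test computed from it can therefore be calibrated by Gaussian simulation, with one error bound for all tests. For smooth statistics we obtain the comparison in an arbitrary separable Hilbert space, with no continuity assumption.
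\end{abstract}

\section{Introduction}

This paper is concerned with the distribution theory behind white noise tests for scalar, multivariate and functional time series. Most such tests are functions of the correlogram, that is, of the sample autocovariances up to some lag $p$. A test can be consistent against serial correlation at every lag only if $p$ grows with the sample size $n$. We refer to Kim, Kokoszka and Rice (2023) for a review of the functional case.

Null distributions have been derived for many statistics. In the time domain these include the portmanteau statistics of Box and Pierce (1970) and Gabrys and Kokoszka (2007), and the determinant statistic of Pe\~na and Rodr\'iguez (2002). In the spectral domain, Hong (1996) proved the asymptotic normality of lag-window statistics for independent data, and Characiejus and Rice (2020) extended his quadratic statistic to Hilbert spaces. The latter authors report two difficulties. The normal approximation is poor, which they address with the power transformation of Chen and Deo (2004). The test is also oversized for uncorrelated but dependent series, although they conjecture that its limit is unchanged.

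For dependent data and a fixed number of lags, the joint limit of the correlogram is Gaussian; see Bartlett (1946), Romano and Thombs (1996) and, for explicit bounds at a given lag, Anastasiou and Kley (2023). With a growing number of lags, the available results concern particular functionals. Shao (2011) and Xiao and Wu (2011) treat sums of squares. Maxima are treated by Xiao and Wu (2011), Zhang, Paparoditis and Politis (2021) and Chang et al.\ (2026). No central limit theorem can cover all functionals at once, because the correlogram is not jointly normal when $p$ is much larger than $\sqrt n$, even for Gaussian data.

We show that the joint law is nevertheless universal. The correct object of comparison is the correlogram of a Gaussian \emph{time series}. We prove that the two standardized correlograms are close in total variation for $p$ as large as $n/(\log n)^{O(1)}$, and that this fails for $p$ proportional to $n$. The series may be nonlinear and its spectrum need not be constant, so the result applies under the null hypothesis and under alternatives.

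To our knowledge this is new even for independent scalar observations. The closest general results are invariance principles for polynomials of independent variables, such as that of Nourdin, Peccati and Reinert (2010). Their total variation versions, due to Nourdin and Poly (2015) and Bally and Caramellino (2019), are not designed for a growing number of polynomials, and here there are almost as many polynomials as variables. Ch\'etelat and Wells (2019) study a similar range beyond the central limit theorem for Wishart matrices, with Gaussian data.

To implement the result under weak white noise, one studentizes a slowly growing number of initial lags, as Lobato, Nankervis and Savin (2002) do for a fixed number. The remaining lags only need the usual normalization. Monte Carlo calibration, advocated for the determinant statistic by Lin and McLeod (2006), is then valid for every statistic.

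Section~\ref{sec:main} states the method and the results, and Section~\ref{sec:conc} discusses their limitations. All proofs are in the Appendix after the references.

\section{Statement of method and main results}\label{sec:main}

Let $\HH$ be a real separable Hilbert space, and put $x\otimes y=\langle\cdot,y\rangle x$. Let $\{u_t\}_{t\in\mathbb Z}$ be a centered, strictly stationary sequence in $\HH$ with $\E\|u_0\|^4<\infty$. Write
\[
\mathcal C(j)=\E[u_j\otimes u_0],\qquad \hat{\mathcal C}_n(j)=\frac1n\sum_{t=j+1}^nu_t\otimes u_{t-j}.
\]
The sequence is a weak white noise if $\mathcal C(j)=0$ for $j\ne0$. Throughout, $\{z_t\}$ is the centered Gaussian sequence with the same autocovariances as $\{u_t\}$.

Our bounds hold for each $n\ge8$, so the process may change with $n$. The letter $C$ denotes absolute constants. Tails and dependence are measured by one number $\Lambda\ge\log n$. We call a stationary sequence $\{v_t\}$ in a Hilbert space \emph{$\Lambda$-local} if there are independent and identically distributed (iid) innovations $\varepsilon_t$, jointly stationary with it, and a sequence $\tilde v_t=g(\varepsilon_{t-r},\dots,\varepsilon_{t+r})$ such that
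\[
r\le\Lambda,\qquad\|\tilde v_t\|\le\Lambda,\qquad(\E\|v_t-\tilde v_t\|^4)^{1/4}\le n^{-10}.
\]

\begin{assumption}\label{a:local}
The sequence $\{u_t\}$ is $\Lambda$-local.
\end{assumption}

\begin{rmrk}\label{r:Lambda}
For a fixed process put $\theta(r)=(\E\|u_0-\E[u_0\mid\varepsilon_{-r},\dots,\varepsilon_r]\|^4)^{1/4}$. If $\theta(r)$ decays geometrically and $\E\exp(\|u_0\|^a)<\infty$ for some $a>0$, truncation gives $\Lambda=(\log n)^{O(1)}$. If $\theta(r)=O(r^{-a})$ and $\E\|u_0\|^\nu<\infty$ with $\nu>4$, it gives $\Lambda=O(n^{10/a}+n^{40/(\nu-4)})$.
\end{rmrk}

Total variation bounds also require a continuous component, since the sample autocovariances of integer data lie on a lattice. Let $\varrho$ be the probability density proportional to $\exp\{-1/(1-x^2)\}$ on $(-1,1)$, and let $\circ$ denote the coordinatewise product.

\begin{assumption}\label{a:smooth}
$\HH=\mathbb R^d$ with $d\le\Lambda$, and
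\[
u_t=y_t+\sum_{l\in\mathbb Z}\Psi_l(b_{t-l}\circ\zeta_{t-l}),
\]
where the following conditions hold.
\begin{enumerate}
\item[(i)] The sequence $\{(y_t,b_t)\}$ in $\mathbb R^{2d}$ is $\Lambda$-local, and $\E[b_{0,a}^2b_{j,c}^2]\ge1/\Lambda$ for all $j\in\mathbb Z$ and $a,c\le d$.
\item[(ii)] The coordinates $\zeta_{t,a}$ are iid with density $\varrho$ and independent of $\{(y_t,b_t)\}$.
\item[(iii)] The matrices $\Psi_l$ satisfy $\sum_l\|\Psi_l\|\le\Lambda$ and $\sum_{|l|>\Lambda}\|\Psi_l\|\le n^{-10}$. For every $\omega$, the singular values of $\sum_l\Psi_le^{-\mathbf il\omega}$ are at least $1/\Lambda$.
\end{enumerate}
\end{assumption}

\begin{rmrk}\label{r:examples}
The particular density $\varrho$ is no restriction. Suppose that the law of a random vector dominates a positive multiple of Lebesgue measure on a cube. Writing it as a mixture represents the vector as $y+r\beta\zeta$, where $r>0$, $\beta$ is a Bernoulli variable, and $\zeta$ is independent of $(y,\beta)$. This is the splitting used by Bally and Caramellino (2019). Under the conditions of Remark~\ref{r:Lambda}, Assumption~\ref{a:smooth} therefore covers iid vectors of this kind, ARMA and all-pass processes with nonsingular spectrum driven by them, and stochastic volatility models with an independent positive volatility. It also covers every local series observed with independent Gaussian noise.
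\end{rmrk}

\subsection{Definition of the statistic and its joint distribution}

Fix $1\le p<n$ and a nonempty set of lags $J\subset\{0,\dots,p\}$. Let $\KK_j$ be the space of Hilbert--Schmidt operators on $\HH$, taken self-adjoint when $j=0$, and let $\KK=\bigoplus_{j\in J}\KK_j$. Define
\[
S(u)=\bigl(\sqrt n\,\hat{\mathcal C}_n(j)\bigr)_{j\in J}\in\KK,\qquad\mu=\E S(u)=\E S(z),\qquad\Sigma_u=\operatorname{Cov}S(u).
\]
In finite dimensions the standardized correlogram is $R(u)=\Sigma_u^{-1/2}(S(u)-\mu)$. Our main result compares it with $R(z)$.

\begin{thm}\label{t:main}
There is an absolute constant $C$ with the following property. If Assumption~\ref{a:smooth} holds and $\Lambda^C\sqrt{p/n}\le1$, then $\Sigma_u$ and $\Sigma_z$ are invertible and
\[
\TV\bigl(R(u),R(z)\bigr)\le\Lambda^C\sqrt{p/n}.
\]
If in addition $\min J>12\Lambda$, the same bound holds for $\TV(S(u),S(z))$.
\end{thm}

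In the geometric case of Remark~\ref{r:Lambda}, the theorem allows $p=n/(\log n)^{O(1)}$. In the polynomial case it allows $p=n^{1-\epsilon}$ once $a$ and $\nu$ are large enough. In these ranges, non-Gaussianity affects the correlogram only through the fourth-cumulant term of Bartlett's formula.

\subsection{Transformation of the statistic under weak white noise}

Take $J=\{1,\dots,p\}$ and an integer $M\ge0$. Define $\hat\Sigma$ through its blocks. For $i,j\le\min(M,p)$ let
\[
\hat\Sigma_{ij}=\frac1n\sum_{\substack{i<t\le n,\ j<s\le n\\|s-t|\le2M}}(u_t\otimes u_{t-i})\otimes(u_s\otimes u_{s-j}).
\]
For $j>M$ let $\hat\Sigma_{jj}$ be the map $w\mapsto(1-j/n)\hat{\mathcal C}_n(0)w\hat{\mathcal C}_n(0)$. All other blocks are zero. Put $\hat R=\hat\Sigma^{-1/2}S(u)$ if $\hat\Sigma$ is positive definite, and $\hat R=0$ otherwise. The reference vector is
\[
R^\circ=\Bigl((n-j)^{-1/2}\sum_{t=j+1}^ng_t\otimes g_{t-j}\Bigr)_{1\le j\le p},\qquad g_t\text{ iid }N(0,I_d).
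\]
Its law involves no unknown quantity.

\begin{thm}\label{t:test}
Let $\{u_t\}$ be a weak white noise satisfying Assumption~\ref{a:smooth}, and let $M\ge12\Lambda$. Then
\[
\sup_{B\text{ Borel}}\bigl|P(\hat R\in B)-P(R^\circ\in B)\bigr|\le M^C\sqrt{p/n}.
\]
If the $u_t$ are iid, one may instead take $M=0$, and the bound is $\Lambda^C\sqrt{p/n}$.
\end{thm}

\begin{rmrk}
Every test with level $\alpha$ at $R^\circ$ thus has level at most $\alpha+M^C\sqrt{p/n}$ at $\hat R$. This includes lag-window statistics with at most $p$ lags and their power transformations, maxima, determinants, partial autocorrelations, and any bandwidth or statistic selected by looking at $\hat R$. No limit distribution has to be derived, and none has to exist. For $M=0$, $\hat R$ is a deterministic rescaling of the ordinary sample autocorrelations. For iid data, all tests based on those autocorrelations are therefore asymptotically distribution-free without modification.
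\end{rmrk}

\subsection{Functional time series}

Suppose that only Assumption~\ref{a:local} holds. Take the scores of $u_t$ on $d\le\Lambda$ fixed orthonormal functions and add independent $N(0,\Lambda^{-2}I_d)$ noise. This preserves the white noise hypothesis, and the resulting series satisfies Assumption~\ref{a:smooth} with $\Lambda^C$ in place of $\Lambda$. Theorems~\ref{t:main} and~\ref{t:test} then apply, with a growing number of scores and a vanishing noise level.

For smooth statistics neither step is needed. For a $k$-linear form $\Phi$ on $\KK$ and $\mathbf j\in J^k$, let $\Phi_{\mathbf j}$ be its restriction to $\KK_{j_1}\times\dots\times\KK_{j_k}$. Put $|\Phi|_*^2=\sum_{\mathbf j}\|\Phi_{\mathbf j}\|^2$, where $\|\cdot\|$ is the operator norm.

\begin{thm}\label{t:hilbert}
Let Assumption~\ref{a:local} hold in an arbitrary $\HH$. Let $N_+$ and $N_-$ be centered Gaussian elements of $\KK$, independent of the data, with $\operatorname{Cov}N_+-\operatorname{Cov}N_-=\Sigma_u-\Sigma_z$. Let $h:\KK\to[-1,1]$ be smooth, with $\sup|\nabla^kh|_*\le\Lambda^k$ for $1\le k\le\lceil\log n\rceil^2$. Then
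\[
\bigl|\E h(S(u)+N_-)-\E h(S(z)+N_+)\bigr|\le\Lambda^C\sqrt{p/n}.
\]
If $\min J>12\Lambda$, the terms $N_\pm$ may be omitted.
\end{thm}

As an illustration, consider the statistic of Characiejus and Rice (2020). Let $\mathsf k:\mathbb R\to[-1,1]$ be symmetric, supported in $[-1,1]$, and continuous at zero and at all but finitely many points, with $\mathsf k(0)=1$. With $\mathsf k_j=\mathsf k(j/p)$, the statistic is
\[
T_n=\frac{n\sum_{j\ge1}\mathsf k_j^2\|\hat{\mathcal C}_n(j)\|_\HS^2-(\operatorname{Tr}\hat{\mathcal C}_n(0))^2\sum_{j\ge1}(1-\frac jn)\mathsf k_j^2}{\|\hat{\mathcal C}_n(0)\|_\HS^2\,\{2\sum_{j\ge1}(1-\frac jn)(1-\frac{j+1}n)\mathsf k_j^4\}^{1/2}}.
\]
Their Theorem 1 gives $T_n\xrightarrow{d}N(0,1)$ for iid data with four moments, when $p\to\infty$ and $p/n\to0$.

\begin{cor}\label{c:CR}
Let $\{u_t\}$ be a fixed nonzero weak white noise in $\HH$ that is $\Lambda_n$-local at sample size $n$. If $\Lambda_n^C\le p_n\le n/\Lambda_n^C$, then $T_n\xrightarrow{d}N(0,1)$.
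\end{cor}

This confirms their conjecture for these processes, kernels and bandwidths. For this particular statistic, the scalar theorem of Xiao and Wu (2011) needs fewer moments.

\subsection{Optimality}

The last result shows that the range of lags in Theorem~\ref{t:main} is optimal up to logarithmic factors, and that $R(z)$ cannot be replaced by a normal vector.

\begin{thm}\label{t:sharp}
Let $\HH=\mathbb R$, $J=\{1,\dots,p\}$ and $p\le n/2$.
\begin{enumerate}
\item[(a)] If the $u_t$ are iid with all moments finite and $\E u_0^3\ne0$, then for each $\epsilon>0$ there is $c>0$ such that $\TV(R(u),R(z))\ge c(p/n)^{1/2+\epsilon}$.
\item[(b)] If $p/\sqrt{n\log n}\to\infty$, then $\TV(R^\circ,N(0,I_p))\to1$.
\end{enumerate}
\end{thm}

\section{Conclusion}\label{sec:conc}

Over almost the whole range of lags, the distribution theory of the correlogram reduces to the Gaussian case. Under weak white noise, one preliminary transformation makes every Gaussian-calibrated test asymptotically valid.

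The results have several limitations. The exponent $C$ has not been optimized, so polynomial tails require many moments and the bounds say little about small samples. We report no simulations, and the practical choice of $M$ remains to be studied. We also do not settle the range between $n/(\log n)^{O(1)}$ and $o(n)$, or the case of residuals from a fitted model.

\section*{References}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{2pt}
Anastasiou, A. and Kley, T. (2023). Wasserstein distance bounds on the normal approximation of empirical autocovariances and cross-covariances under non-stationarity and stationarity. arXiv:2305.04290.

Bally, V. and Caramellino, L. (2019). Total variation distance between stochastic polynomials and invariance principles. \emph{Ann. Probab.} 47.

Barbour, A. D. (1986). Asymptotic expansions based on smooth functions in the central limit theorem. \emph{Probab. Theory Related Fields} 72.

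Bartlett, M. S. (1946). On the theoretical specification and sampling properties of autocorrelated time-series. \emph{Suppl. J. Roy. Statist. Soc.} 8.

Box, G. E. P. and Pierce, D. A. (1970). Distribution of residual autocorrelations in autoregressive-integrated moving average time series models. \emph{J. Amer. Statist. Assoc.} 65.

Brillinger, D. R. (2001). \emph{Time Series: Data Analysis and Theory}. SIAM.

Chang, J., Jiang, Q., Qiao, X. and Yang, L. (2026). Testing for functional white noise in high dimensions. arXiv:2607.20877.

Characiejus, V. and Rice, G. (2020). A general white noise test based on kernel lag-window estimates of the spectral density operator. \emph{Econom. Stat.} 13. arXiv:1803.09501.

Chen, W. W. and Deo, R. S. (2004). Power transformations to induce normality and their applications. \emph{J. Roy. Statist. Soc. B} 66.

Ch\'etelat, D. and Wells, M. T. (2019). The middle-scale asymptotics of Wishart matrices. \emph{Ann. Statist.} 47.

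Erd\H os, L., Kr\"uger, T. and Schr\"oder, D. (2019). Random matrices with slow correlation decay. \emph{Forum Math. Sigma} 7.

Gabrys, R. and Kokoszka, P. (2007). Portmanteau test of independence for functional observations. \emph{J. Amer. Statist. Assoc.} 102.

Hong, Y. (1996). Consistent testing for serial correlation of unknown form. \emph{Econometrica} 64.

Kim, M., Kokoszka, P. and Rice, G. (2023). White noise testing for functional time series. \emph{Statist. Surv.} 17.

Lin, J.-W. and McLeod, A. I. (2006). Improved Pe\~na--Rodriguez portmanteau test. \emph{Comput. Statist. Data Anal.} 51.

Lobato, I. N., Nankervis, J. C. and Savin, N. E. (2002). Testing for zero autocorrelation in the presence of statistical dependence. \emph{Econometric Theory} 18.

Nourdin, I., Peccati, G. and Reinert, G. (2010). Invariance principles for homogeneous sums: universality of Gaussian Wiener chaos. \emph{Ann. Probab.} 38.

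Nourdin, I. and Poly, G. (2015). An invariance principle under the total variation distance. \emph{Stochastic Process. Appl.} 125.

Pe\~na, D. and Rodr\'iguez, J. (2002). A powerful portmanteau test of lack of fit for time series. \emph{J. Amer. Statist. Assoc.} 97.

Rinott, Y. and Rotar, V. (2003). On Edgeworth expansions for dependency-neighborhoods chain structures and Stein's method. \emph{Probab. Theory Related Fields} 126.

Romano, J. P. and Thombs, L. A. (1996). Inference for autocorrelations under weak assumptions. \emph{J. Amer. Statist. Assoc.} 91.

Shao, X. (2011). Testing for white noise under unknown dependence and its applications to diagnostic checking for time series models. \emph{Econometric Theory} 27.

Tropp, J. A. (2012). User-friendly tail bounds for sums of random matrices. \emph{Found. Comput. Math.} 12.

Xiao, H. and Wu, W. B. (2011). Asymptotic inference of autocovariances of stationary processes. arXiv:1105.3423.

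Zhang, Y., Paparoditis, E. and Politis, D. N. (2021). Simultaneous statistical inference for second order parameters of time series under weak conditions. arXiv:2110.14067.
\par}

\appendix
\section*{Appendix}
\section{Proof of Theorem~\ref{t:main}}\label{app:main}

We first explain how the argument differs from a central limit theorem. Put $\delta=\sqrt{p/n}$. The $k$th cumulant tensor of the correlogram can have Hilbert--Schmidt norm of order $\sqrt p\,\delta^{k-2}$, which need not be small. However, its large part depends only on the autocovariances. We interpolate between $u$ and $z$ while keeping these fixed, and show that only the \emph{changes} in the cumulants matter.

\paragraph{Conventions.} Let $K=\lceil\log n\rceil$ and $L=K^2$. We write $a\lesssim b$ for $a\le\Lambda^Cb$, where $C$ is absolute. In particular $L\lesssim1$. We assume that $\Lambda^{C_0}\delta\le1$, where the absolute constant $C_0$ is chosen last. Hence $\Lambda^C\delta\le e^{-10}$ and $\Lambda^C\le\sqrt n$ for every other $C$ below.

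In this section $\HH$ is finite-dimensional. The norm dual to $|\cdot|_*$ is $|X|^*=(\sum_{\mathbf j}\|X_{\mathbf j}\|_\pi^2)^{1/2}$, where $\|\cdot\|_\pi$ is the projective tensor norm. We have $|\cdot|_*\le\|\cdot\|_\HS\le|\cdot|^*$. At lag zero, tensors are projected onto the self-adjoint operators, which does not increase these norms.

We use Hoeffding's inequality in the following form. Suppose that $N\le n$ centered variables are $\lesssim1$, each depends on $\lesssim1$ innovations, and each innovation enters $\lesssim1$ of them. Splitting them into $\lesssim1$ families of independent variables shows that their sum is $\lesssim\sqrt N$ with probability at least $1-n^{-20}$.

\paragraph{The interpolation.} Let $m=\lfloor2\Lambda\rfloor$ and $q=p+2m$. Under either assumption we construct independent, centered, stationary sequences $\tilde u$ and $\tilde z$. Both $\tilde u_t$ and $\tilde z_t$ are functions of iid innovations $\varepsilon_{t-m},\dots,\varepsilon_{t+m}$, and
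\begin{equation}\label{e:approx}
\|\tilde u_t\|+\|\tilde z_t\|\lesssim1,\qquad(\E\|u_t-\tilde u_t\|^4)^{1/4}+(\E\|z_t-\tilde z_t\|^4)^{1/4}\lesssim n^{-10}.
\end{equation}

Under Assumption~\ref{a:local}, center the given approximation $\tilde u$. Let $(z,z')$ be jointly Gaussian with the covariances of $(u,\tilde u)$, so that $z_t-z_t'$ is $\lesssim n^{-10}$ in $L^4$. Let $P_s$ be the martingale difference projections for the innovations. The vectors $(P_s\tilde u_{s+l})_{|l|\le r}$ are stationary and uncorrelated in $s$. Hence $z'$ can be realized as $z'_t=\sum_{|l|\le r}\eta_{t-l,l}$ with iid Gaussian vectors $\eta_s$. Replacing $\eta_s$ by $\eta_s1\{\|\eta_s\|\le\Lambda^C\}$ gives $\tilde z$.

Under Assumption~\ref{a:smooth}, let $\tilde\Psi_l=\Psi_l1\{|l|\le\Lambda\}$ and $\tilde u=\tilde y+\tilde\Psi*(\tilde b\circ\zeta)$, with $\tilde y$ centered. Since $y$ and $b\circ\zeta$ are uncorrelated, we may write $z=z^y+\Psi*(v\circ g)$. Here $z^y$ is the Gaussian analogue of $y$, $g$ is independent standard Gaussian noise, and $v_a^2=\E b_{0,a}^2\E\zeta_{0,a}^2\gtrsim1$. Split each coordinate of $g$ as in Remark~\ref{r:examples}, so that $g=g'+\beta\circ\zeta'$. Then
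\[
z=\{z^y+\Psi*(v\circ g')\}+\Psi*(v\circ\beta\circ\zeta')
\]
has the same form as $u$. We obtain $\tilde z$ by approximating $z^y$ as above, truncating $g'$, and replacing $\Psi$ by $\tilde\Psi$. The variables $\zeta_t$ and $\zeta'_t$ are included as independent components of $\varepsilon_t$.

For $0\le\tau\le\pi/2$ put
\[
x_t=\tilde u_t\cos\tau+\tilde z_t\sin\tau,\qquad S=S(x),\qquad\mu_\tau=\E S,\qquad\Sigma_\tau=\operatorname{Cov}S.
\]
Let $\kappa_k$ be the $k$th cumulant tensor of $S$. A dot denotes $d/d\tau$. By \eqref{e:approx}, the derivative of each autocovariance of $x$ has projective norm $\lesssim n^{-10}$.

Under Assumption~\ref{a:smooth} we use $\zeta$ when $\tau\le\pi/4$ and $\zeta'$ otherwise. After renaming,
\begin{equation}\label{e:form}
x=y^\tau+\tilde\Psi*(b^\tau\circ\zeta),\qquad\|y_t^\tau\|+\|b_t^\tau\|\lesssim1,\qquad\E(b^\tau_{0,a}b^\tau_{j,c})^2\gtrsim1,
\end{equation}
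where $\zeta$ is independent of $(y^\tau,b^\tau)$. The following three lemmas hold uniformly in $\tau$. They are proved in Section~\ref{app:aux}.

\begin{lemma}\label{l:cum}
For $2\le k\le K$ we have $|\dot\kappa_k|^*\le\Lambda^{Ck}\delta^{k-2}$. The operator norm of $\kappa_k$, viewed as a map from $\KK^{\otimes(k-1)}$ to $\KK$, satisfies the same bound.
\end{lemma}

\begin{lemma}\label{l:exp}
Let $\mathcal A_t=\sigma(\varepsilon_s:|s-t|\le n/4)$. Suppose that $h$ is smooth and that, for $1\le t\le n$ and $1\le k\le L$,
\begin{equation}\label{e:H}
\E\sup_{w\in\KK}\bigl|\E[\nabla^kh(S+w)\mid\mathcal A_t]\bigr|_*\le\Lambda^{Ck}.
\end{equation}
Let $\xi\in\KK$, with $\|\xi\|\le1$, be a function of at most $4m+2$ innovations, all within distance $q$ of some $t\in[1,n]$. Then
\[
\E\langle\nabla h(S),\xi\rangle=\sum_{k=1}^K\frac{\langle\E\nabla^kh(S),\cum(\xi,S,\dots,S)\rangle}{(k-1)!}+O(n^{-5}),
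\]
where the $k$th cumulant contains $k-1$ copies of $S$.
\end{lemma}

A \emph{block} is an interval $I$ of $\lfloor n/(100L)\rfloor$ times, at distance greater than $q$ from both ends of $[1,n]$. We regard a random vector $V$ as a function of $\zeta_I\in[-1,1]^{d|I|}$, with all other variables held fixed, and write
\[
\|V\|_{(2)}=\|V\|+\|\nabla V\|_\HS+\|\nabla^2V\|_\HS.
\]

\begin{lemma}\label{l:smooth}
Under Assumption~\ref{a:smooth} the following statements hold.
\begin{enumerate}
\item[(a)] The smallest eigenvalue of $\Sigma_\tau$ is $\gtrsim1$.
\item[(b)] If $|h|\le1$ and $\sup\|\nabla^kh\|_\HS\le n^{3k}$ for $k\le L$, then \eqref{e:H} holds, even with $\|\cdot\|_\HS$ in place of $|\cdot|_*$.
\item[(c)] Fix a block $I$. Suppose that, with probability at least $1-a'$, the map $V$ is $C^2$ and satisfies $\|V\|_{(2)}\le a$ at all points of the cube within distance $2$ of $\zeta_I$. Then $\TV(S,S+V)\lesssim a+a'+n^{-5}$.
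\end{enumerate}
\end{lemma}

Lemmas~\ref{l:cum} and~\ref{l:exp} combine as follows. Let $G$ be an operator on $\KK$ with $\|G\|_\HS\lesssim1$. Assume \eqref{e:H}, in the Hilbert--Schmidt norm if $G\ne0$. The vector $\dot S-\dot\mu_\tau+G(S-\mu_\tau)$ is a sum of at most $n^2$ centered terms of norm $\lesssim1$, to each of which Lemma~\ref{l:exp} applies after scaling. For $k\ge2$, its joint cumulant with $k-1$ copies of $S$ has the same symmetric part as $\dot\kappa_k/k+G\kappa_k$. By Lemma~\ref{l:cum}, $\|G\kappa_k\|_\HS\le\Lambda^{Ck}\delta^{k-2}$. Summing over $k\ge3$ gives
\begin{equation}\label{e:key}
\E\langle\nabla h(S),\dot S-\dot\mu_\tau+G(S-\mu_\tau)\rangle=\langle\E\nabla^2h(S),\tfrac12\dot\Sigma_\tau+G\Sigma_\tau\rangle+O(\Lambda^C\delta).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Put $A_\tau=\Sigma_\tau^{-1/2}$, $R_\tau=A_\tau(S-\mu_\tau)$ and $G=A_\tau^{-1}\dot A_\tau$. By Lemmas~\ref{l:cum} and~\ref{l:smooth}(a), both $A_\tau$ and its inverse have norm $\lesssim1$. Moreover,
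\[
\|\dot A_\tau\|_\HS\le\tfrac12\lambda_{\min}(\Sigma_\tau)^{-3/2}\|\dot\Sigma_\tau\|_\HS\lesssim1,
\]
so $\|G\|_\HS\lesssim1$. Differentiating $A_\tau\Sigma_\tau A_\tau=\mathrm{Id}$ gives $G\Sigma_\tau+\Sigma_\tau G^\top+\dot\Sigma_\tau=0$. Hence the second-order term in \eqref{e:key} vanishes.

Let $f:\KK\to[0,1]$ be Borel, let $W$ be an independent standard normal vector in $\KK$, and put $\bar f=\E f(\cdot+n^{-2}W)$. Bessel's inequality for Hermite polynomials gives $\|\nabla^k\bar f\|_\HS\le\sqrt{k!}\,n^{2k}$. Thus $h(s)=\bar f(A_\tau(s-\mu_\tau))$ satisfies the hypothesis of Lemma~\ref{l:smooth}(b). The left side of \eqref{e:key} equals $\frac d{d\tau}\E\bar f(R_\tau)$. Integrating in $\tau$, we obtain
\[
\TV(R_0+n^{-2}W,\ R_{\pi/2}+n^{-2}W)\lesssim\delta.
\]
Since $\dim\KK\le n$, we have $\|W\|\le n$ with probability at least $1-1/n$. Lemma~\ref{l:smooth}(c) with $V=n^{-2}A_\tau^{-1}W$ removes $W$ at a cost $\lesssim1/n$. Therefore $\TV(R_0,R_{\pi/2})\lesssim\delta$.

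It remains to remove the approximations. By \eqref{e:approx},
\begin{equation}\label{e:close}
(\E\|S(u)-S(\tilde u)\|^2)^{1/2}\lesssim n^{-9},\qquad\|\mu-\mu_0\|+\|\Sigma_u-\Sigma_0\|\lesssim n^{-8}.
\end{equation}
In particular $\Sigma_u$ is invertible. By Markov's inequality, with probability at least $1-1/n$,
\begin{equation}\label{e:event}
\sum_{t=1}^n\Bigl(\|y_t-\tilde y_t\|+\sum_l\|\Psi_l\operatorname{diag}(b_{t-l})-\tilde\Psi_l\operatorname{diag}(\tilde b_{t-l})\|\Bigr)\lesssim n^{-8}.
\end{equation}
On this event the samples, as affine maps into $\mathbb R^{nd}$, satisfy $\|u-\tilde u\|_{(2)}\lesssim n^{-8}$ and $\|\tilde u\|_{(2)}\lesssim\sqrt n$ on the whole cube. The bilinear map defining $S$ has norm at most one. Hence $\|S(u)-S(\tilde u)\|_{(2)}\lesssim n^{-7}$ and $\|S(\tilde u)\|_{(2)}\lesssim n$. Together with \eqref{e:close}, this shows that $V=A_0^{-1}(R(u)-R_0)$ satisfies $\|V\|_{(2)}\lesssim n^{-7}$. Lemma~\ref{l:smooth}(c) gives $\TV(R(u),R_0)\lesssim1/n$. The same argument applies to $z$ at $\tau=\pi/2$, which proves the first assertion.

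A fourth cumulant of $x$ vanishes unless its four times lie in an interval of length $6m\le12\Lambda$. If $\min J>12\Lambda$, then $\Sigma_\tau$ therefore involves only autocovariances, and $|\dot\Sigma_\tau|^*\lesssim n^{-8}$. Repeating the proof with $A_\tau=\mathrm{Id}$ and $G=0$ gives the second assertion.
\end{proof}

\subsection{Auxiliary lemmas}\label{app:aux}

\begin{proof}[Proof of Lemma~\ref{l:cum}]
The component $\mathbf j$ of $\kappa_k$ is
\[
n^{-k/2}\sum_{t_1,\dots,t_k}\cum(x_{t_1}\otimes x_{t_1-j_1},\dots,x_{t_k}\otimes x_{t_k-j_k}).
\]
A partition of the $2k$ factors defines a multigraph. Its vertices are the classes of the partition, and its $i$th edge joins the two factors of the $i$th product. By the Leonov--Shiryaev formula (Brillinger, 2001, Theorem 2.3.2), each summand is the sum, over partitions with a connected multigraph, of the tensor product of the cumulants of the classes. There are at most $\Lambda^{Ck}$ partitions. Each such product, and its derivative in $\tau$, has projective norm at most $\Lambda^{Ck}$.

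Fix a partition with $\ell$ classes. Since $x$ is centered, we may exclude singletons, so $\ell\le k$. A term vanishes for all $\tau$ unless the times in each class lie within $4km$ of one another. By connectedness, for given $\mathbf j$ this leaves at most $n\Lambda^{Ck}$ choices of $(t_1,\dots,t_k)$. Now fix a spanning tree. Once the lags on its $\ell-1$ edges are chosen, each other lag is restricted to $\lesssim1$ values by the cycle that its edge closes. Hence at most $\Lambda^{Ck}p^{\ell-1}$ components are nonzero, and the partition contributes at most
\[
\Lambda^{Ck}n^{1-k/2}p^{(\ell-1)/2}
\]
to $|\kappa_k|^*$ and to $|\dot\kappa_k|^*$. For $\ell\le k-1$ this proves both bounds.

If $\ell=k$, all classes are pairs. Differentiation then yields an extra factor $\lesssim n^{-10}$, which absorbs the extra $\sqrt p$. For the operator norm, note that the multigraph is a cycle, so any $k-1$ edges form a spanning tree. For fixed $j_1$ there are at most $\Lambda^{Ck}p^{k-2}$ nonzero components. For fixed $(j_2,\dots,j_k)$ there are $\lesssim1$. Schur's test gives the bound $\Lambda^{Ck}n^{1-k/2}p^{(k-2)/2}$.
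\end{proof}

Cumulant expansions go back to Barbour (1986); versions for dependent variables appear in Rinott and Rotar (2003) and Erd\H os, Kr\"uger and Schr\"oder (2019). In the next proof, each component of a tensor is decoupled by resampling only the few innovations on which it depends. This gains a factor $\delta$ at every order.

\begin{proof}[Proof of Lemma~\ref{l:exp}]
Say that a random tensor $X\in\KK^{\otimes k}$ has \emph{order $k$ and weight $a$} if every component $X_{\mathbf j}$ is a finite sum of random tensors with two properties:
\begin{itemize}
\item each summand depends on at most $k(4m+2)$ innovations, all within distance $kq$ of $t$;
\item the suprema of their projective norms add up to at most $an^{-k/2}$.
\end{itemize}
The vector $\xi$ has order $1$ and weight $\sqrt n$. For $k\le L$, such an $X$ is $\mathcal A_t$-measurable, because $Lq\le n/4$. Also $|X|^*\le a(2\delta)^k$. Thus \eqref{e:H} gives
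\begin{equation}\label{e:crude}
|\E\langle\nabla^kh(S),X\rangle|\le a(\Lambda^C\delta)^k.
\end{equation}

Let $k\le K$, and let $\theta$ be a summand of $X_{\mathbf j}$. Replace the innovations on which $\theta$ depends by independent copies, and let $S+\Delta$ be the resulting correlogram. It has the law of $S$ and is independent of $\theta$. Only $\lesssim1$ of the $x_s$ are changed. Each component $\Delta_i$ is therefore a sum of $\lesssim1$ terms of norm $\lesssim n^{-1/2}$, and $\|\Delta\|\lesssim\delta$. Each term depends on the copies and on at most $4m+2$ original innovations within distance $(k+1)q$ of $t$.

Expand $\E\langle(\nabla^kh)_{\mathbf j}(S+\Delta),\theta\rangle$ by Taylor's formula, with a remainder involving $\nabla^Lh$. Sum over $\theta$ and $\mathbf j$ to obtain
\begin{equation}\label{e:step}
\E\langle\nabla^kh(S),X\rangle=\langle\E\nabla^kh(S),\E X\rangle-\sum_{l=1}^{L-k-1}\E\langle\nabla^{k+l}h(S),X^{(l)}\rangle-\mathrm{Rem}(X).
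\end{equation}
The component $(\mathbf j,i_1,\dots,i_l)$ of $X^{(l)}$ is the sum over $\theta$ of $\theta\otimes\Delta_{i_1}\otimes\dots\otimes\Delta_{i_l}/l!$, averaged over the copies. Thus $X^{(l)}$ has order $k+l$ and weight $a\Lambda^{Cl}$, and it does not depend on $h$. In the remainder, condition on $\mathcal A_t$ and the copies, which fixes $\theta$ and $\Delta$. Then \eqref{e:H} yields
\[
|\mathrm{Rem}(X)|\le(p+1)^kan^{-k/2}(\Lambda^C\delta)^{L-k}\Lambda^{CL}\le an^K(\Lambda^C\delta)^L.
\]

Start with $X=\xi$, and apply \eqref{e:step} repeatedly to every term of order at most $K$. Orders increase strictly. Hence at most $2^k$ tensors of order $k$ arise, each of weight $\sqrt n\Lambda^{Ck}$. Bounding those of order greater than $K$ by \eqref{e:crude}, we find
\begin{equation}\label{e:ck}
\E\langle\nabla h(S),\xi\rangle=\sum_{k=1}^K\langle\E\nabla^kh(S),c_k\rangle+\mathrm{Err}(h).
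\end{equation}
The tensors $c_k$ are deterministic and do not depend on $h$, and
\[
|\mathrm{Err}(h)|\le\sqrt n\sum_{k>K}(\Lambda^C\delta)^k+n^{K+1/2}(\Lambda^C\delta)^L\le n^{-5}.
\]

Finally we identify the $c_k$. Since $S$ is bounded, the identities \eqref{e:step} hold for every smooth $h$. Thus \eqref{e:ck} holds with no error for polynomials of degree at most $K$. For these polynomials the formula in the lemma is also exact. This follows by comparing homogeneous terms in $w$, near zero, in
\[
\E[\langle w,\xi\rangle e^{\langle w,S\rangle}]=\E e^{\langle w,S\rangle}\sum_{k\ge1}\frac{\langle w^{\otimes k},\cum(\xi,S,\dots,S)\rangle}{(k-1)!}.
\]
By triangularity, $(\E\nabla^kh(S))_{1\le k\le K}$ ranges over all tuples of symmetric forms as $h$ ranges over these polynomials. Hence $c_k$ and $\cum(\xi,S,\dots,S)/(k-1)!$ have the same symmetric part.
\end{proof}

The proof of Lemma~\ref{l:smooth} uses finite-dimensional Malliavin calculus, as in Bally and Caramellino (2019). We need a bound that loses no power of the dimension. Let $s_{\min}(D)=\min_{\|w\|=1}\|D^\top w\|$. Let $F_\alpha$ denote the coordinates of $F\in\KK$ in an orthonormal basis, each element of which belongs to one $\KK_j$.

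\begin{lemma}\label{l:ibp}
Let $\zeta$ have $N\le n^2$ iid coordinates with density $\varrho$. Let $\chi:[-1,1]^N\to[0,1]$ have Lipschitz constant $\lesssim1$. Let $F$ and $V$ be $\KK$-valued and $C^2$ near the support of $\chi$. Suppose that on this support, for all $w\in\KK$,
\begin{equation}\label{e:reg}
s_{\min}(\nabla F)\gtrsim1,\qquad\|\nabla^2\langle w,F\rangle\|_\HS\lesssim\|w\|,\qquad\sum_\alpha\|\nabla^2F_\alpha\|^2\lesssim1.
\end{equation}
Then there is a random variable $H(V)$, linear in $V$, such that for all smooth $\varphi$,
\[
\E[\chi\langle\nabla\varphi(F),V\rangle]=\E[\varphi(F)H(V)],\qquad(\E H(V)^2)^{1/2}\lesssim\sup_{\operatorname{supp}\chi}(\|V\|+\|\nabla V\|_\HS).
\]
\end{lemma}

\begin{proof}
Let $D=\nabla F$, $D^+=D^\top(DD^\top)^{-1}$ and $U=\chi D^+V$. With $\phi(x)=1/(1-x^2)$, put
\[
H(V)=\sum_i\{\phi'(\zeta_i)U_i-\partial_iU_i\}.
\]
Integration by parts has no boundary terms and gives the identity. Applying it twice more gives
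\[
\E H(V)^2=\E\sum_i\phi''(\zeta_i)U_i^2+\E\sum_{i,l}\partial_iU_l\,\partial_lU_i,
\]
first for smooth $U$ and then, by approximation, for Lipschitz $U$. Since $\phi''\le10\phi^3$ and $\phi(\zeta_i)$ has an exponential tail, $\E\max_i\phi''(\zeta_i)\lesssim1$. It therefore suffices to bound $\|U\|+\|\nabla U\|_\HS$. We have
\[
\partial_iD^+=(\mathrm{Id}-D^+D)(\partial_iD)^\top(DD^\top)^{-1}-D^+(\partial_iD)D^+,
\]
where $\mathrm{Id}-D^+D$ is an orthogonal projection. Moreover,
\[
\sum_i\|(\partial_iD)^\top w\|^2=\|\nabla^2\langle w,F\rangle\|_\HS^2,\qquad\sum_i\|(\partial_iD)v\|^2=\sum_\alpha\|(\nabla^2F_\alpha)v\|^2.
\]
By \eqref{e:reg}, $\sum_i\|(\partial_iD^+)V\|^2\lesssim\|V\|^2$. The product rule completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:smooth}]
We use \eqref{e:form} and omit the superscript $\tau$. For $w\in\KK$, set $w_j=0$ for $j\notin J$. Define $\bar w_0=2w_0$, and $\bar w_j=w_j$, $\bar w_{-j}=w_j^\top$ for $j\ge1$. Then
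\[
\langle w,S\rangle=\frac1{2\sqrt n}\sum_{s,t=1}^n\langle x_t,\bar w_{t-s}x_s\rangle.
\]
The Hessian of this form in $x$ has Hilbert--Schmidt norm at most $2\|w\|$. When $w$ is a basis vector, its operator norm is at most $2/\sqrt n$. The affine map $\zeta\mapsto x$ has Lipschitz constant $\lesssim1$. Hence, as a function of $\zeta$, $S$ satisfies the last two conditions of \eqref{e:reg} everywhere.

(a) Let $\Psi^\dagger_l=\tilde\Psi_{-l}^\top$. For $q<t\le n-q$,
\begin{equation}\label{e:grad}
\nabla_{\zeta_t}\langle w,S\rangle=n^{-1/2}\,b_t\circ(\Psi^\dagger*\bar w*x)_t.
\end{equation}
The derivative of its $a$th coordinate with respect to $\zeta_{s,c}$ is
\[
n^{-1/2}\,b_{t,a}\,(\Psi^\dagger*\bar w*\tilde\Psi)_{t-s,ac}\,b_{s,c}.
\]
By \eqref{e:form}, Plancherel's identity and Assumption~\ref{a:smooth}(iii), the expected squares of these numbers, summed over $a,s,c$, are $\gtrsim\|w\|^2/n$. The variance of a quadratic polynomial in the symmetric variables $\zeta$ is at least an absolute constant times the squared Hilbert--Schmidt norm of its Hessian. Conditioning on $(y,b)$ and summing over $t$ proves (a). Since \eqref{e:grad} is affine in $\zeta$, the same estimate gives
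\begin{equation}\label{e:mean}
\E\|\nabla_{\zeta_t}\langle w,S\rangle\|^2\gtrsim\|w\|^2/n.
\end{equation}

For (b) and (c), we first show that there is $\gamma\gtrsim1$ such that every block $I$ satisfies
\begin{equation}\label{e:smin}
P\{s_{\min}(\nabla_{\zeta_I}S)<4\gamma\}\le n^{-5L}.
\end{equation}
Choose $\gtrsim\delta^{-2}$ subintervals $E$ of $I$, each of length $q$, separated by gaps of length $3q$. The matrices $\Gamma_E=(\nabla_{\zeta_E}S)(\nabla_{\zeta_E}S)^\top$ are independent. By \eqref{e:mean}, $\lambda_{\min}(\E\Gamma_E)\gtrsim\delta^2$. By \eqref{e:grad} and Plancherel's identity,
\[
\|\Gamma_E\|\lesssim\frac1n\sup_\omega\Bigl\|\sum_{s:\operatorname{dist}(s,E)\le q}x_se^{\mathbf is\omega}\Bigr\|^2.
\]
The right side is always $\lesssim n$. Hoeffding's inequality on a grid of $n^3$ frequencies shows that it is at most $\Lambda^C\delta^2$ with probability at least $1-n^{-10}$. Hence the truncated matrices $\Gamma_E1\{\|\Gamma_E\|\le\Lambda^C\delta^2\}$ still have means with smallest eigenvalue $\gtrsim\delta^2$.

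We apply the matrix Chernoff inequality (Tropp, 2012, Theorem 1.1). If $\Gamma$ is a sum of independent nonnegative definite matrices of dimension at most $n$ and norm at most $B$, and $\nu=\lambda_{\min}(\E\Gamma)$, then $P\{\lambda_{\min}(\Gamma)\le\nu/2\}\le ne^{-\nu/(8B)}$. For the sum of the truncated matrices, $\nu\gtrsim1$ and $B\lesssim\delta^2$. This sum is dominated by $(\nabla_{\zeta_I}S)(\nabla_{\zeta_I}S)^\top$. Taking $C_0$ large proves \eqref{e:smin}.

Put $\chi_I=\psi(s_{\min}(\nabla_{\zeta_I}S)/\gamma)$, where $\psi$ is zero on $[0,2]$, one on $[4,\infty)$, and linear in between. By the last bound in \eqref{e:reg}, $\chi_I$ has Lipschitz constant $\lesssim1$. Thus Lemma~\ref{l:ibp} applies to $\zeta_I\mapsto S$ and $\chi_I$ for all values of the other variables.

(b) Given $t$ and $k\le L$, choose blocks $I_1,\dots,I_k$ at distance greater than $n/4$ from $t$ and greater than $q$ from one another. Condition on all variables except $\zeta_{I_1},\dots,\zeta_{I_k}$, and write $\E'$ for the conditional expectation. Mixed derivatives of $S$ between different blocks vanish. Hence $S=\sum_iF_i(\zeta_{I_i})$, and $\chi_{I_i}$ depends only on $\zeta_{I_i}$.

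Apply Lemma~\ref{l:ibp} with constant $V$ in each block in turn. This gives
\[
\E'[\chi_{I_1}\cdots\chi_{I_k}\nabla^kh(S+w)]=\E'[h(S+w)H_1\otimes\dots\otimes H_k].
\]
The vectors $H_i$ are conditionally independent and satisfy $\E'\langle H_i,v\rangle^2\lesssim\|v\|^2$. Therefore
\[
\E'\langle H_1\otimes\dots\otimes H_k,X\rangle^2\le\Lambda^{Ck}\|X\|_\HS^2
\]
for every tensor $X$. By duality, the preceding conditional expectation has Hilbert--Schmidt norm at most $\Lambda^{Ck}$, uniformly in $w$. Removing the cutoffs costs at most $n^{3k}\sum_i\E'(1-\chi_{I_i})$, whose mean is at most one by \eqref{e:smin}. The conditioning $\sigma$-field contains $\mathcal A_t$, so Jensen's inequality gives \eqref{e:H}.

(c) We may assume that $a\le\min(\gamma,1)$. Hold the other variables fixed, and let $O$ be the set of values of $\zeta_I$ for which the stated property of $V$ holds. Put $\chi=\chi_I(1-\operatorname{dist}(\zeta_I,O))_+$. Then $P(\chi<1)\le a'+n^{-5}$. On the support of $\chi$, each map $S+sV$ with $0\le s\le1$ satisfies \eqref{e:reg}. For smooth $\varphi$ with $|\varphi|\le1$, Lemma~\ref{l:ibp} gives
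\[
\Bigl|\frac d{ds}\E[\chi\varphi(S+sV)]\Bigr|\lesssim a.
\]
Integrate in $s$ and remove the cutoff. Smooth bounded functions determine the total variation distance, so (c) follows.
\end{proof}

\section{Proof of Theorem~\ref{t:test}}

Assumption~\ref{a:smooth} remains true when $\Lambda$ is increased. For the first assertion we may therefore take $\Lambda=M/12$. We may also assume that $\Lambda^{C_0}\delta\le1$, since otherwise the bound is trivial. The sequence $z$ is iid, so $R(z)$ has the law of $R^\circ$. By Appendix~\ref{app:main}, it suffices to show that $\TV(\hat R,R_0)\lesssim\delta$.

Let $\Theta(u)$ collect the $\lesssim1$ entries of $\hat{\mathcal C}_n(0)$ and of the blocks $\hat\Sigma_{ij}$ with $i,j\le M$. Then $\hat\Sigma=\Phi(\Theta(u))$ for a quadratic map $\Phi$. Its first two derivatives have operator norm $\lesssim1$ at arguments of size $\lesssim1$. Put $\Theta_0=\E\Theta(\tilde u)$. We claim that
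\begin{equation}\label{e:Phi}
\|\Phi(\Theta_0)-\Sigma_0\|\lesssim n^{-8}.
\end{equation}
The autocovariances of $\tilde u$ at nonzero lags are $\lesssim n^{-10}$. For $i,j\le M$, the products $\tilde u_t\otimes\tilde u_{t-i}$ and $\tilde u_s\otimes\tilde u_{s-j}$ are independent when $|s-t|>2M$. Hence $\E\hat\Sigma_{ij}$, computed from $\tilde u$, differs from $(\Sigma_0)_{ij}$ only by products of these autocovariances. For $\max(i,j)>M$, fourth cumulants do not contribute to $(\Sigma_0)_{ij}$. Among its remaining terms, those containing only lag-zero covariances give the corresponding block of $\Phi(\Theta_0)$. The error in each block is $\lesssim n^{-9}$, which proves \eqref{e:Phi}. If $u$ is iid and $M=0$, then $\Sigma_u=\Phi(\mathcal C(0))$, and \eqref{e:Phi} follows from \eqref{e:close}.

By Hoeffding's inequality, $\|\Theta(\tilde u)-\Theta_0\|\lesssim n^{-1/2}$ and $\|S(\tilde u)\|\lesssim\sqrt p$ with probability at least $1-1/n$. Each coordinate of either vector has $\lesssim n$ nonzero first and second partial derivatives in $\zeta$. They are $\lesssim1/n$ for $\Theta$ and $\lesssim n^{-1/2}$ for $S$. On the event \eqref{e:event}, replacing $\tilde u$ by $u$ changes these polynomials by $\lesssim n^{-7}$ in $\|\cdot\|_{(2)}$. Thus, with probability at least $1-2/n$,
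\[
\|\Theta(u)-\Theta_0\|_{(2)}\lesssim n^{-1/2},\qquad\|S(u)\|_{(2)}\lesssim\sqrt p
\]
at all points within distance $2$ of $\zeta_I$. At those points $\lambda_{\min}(\hat\Sigma)\gtrsim1$, so the inverse square root has first and second derivatives of norm $\lesssim1$. Now put
\[
V=A_0^{-1}(\hat R-R_0)=(\Sigma_0^{1/2}\hat\Sigma^{-1/2}-\mathrm{Id})S(u)+\{S(u)-S(\tilde u)\}+\mu_0.
\]
The chain and product rules give $\|V\|_{(2)}\lesssim\sqrt{p/n}$. Lemma~\ref{l:smooth}(c) completes the proof.\qed

\section{Proofs of Theorem~\ref{t:hilbert} and Corollary~\ref{c:CR}}

\begin{proof}[Proof of Theorem~\ref{t:hilbert}]
We may assume that $\Lambda^{C_0}\delta\le1$. Project the series onto a finite-dimensional subspace of $\HH$, and project $N_\pm$ accordingly. All hypotheses are preserved. The constants in Lemmas~\ref{l:cum} and~\ref{l:exp} do not depend on the dimension. By dominated convergence, it suffices to treat finite-dimensional $\HH$.

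For a sequence $v$, let $\mathcal K_v$ be the fourth-cumulant part of $\operatorname{Cov}S(v)$. Then $\mathcal K_u=\Sigma_u-\Sigma_z$ and $\mathcal K_z=0$. Each block of $\mathcal K_v$ is $1/n$ times a sum of at most $n^2$ cumulants. Hence \eqref{e:approx} gives $|\mathcal K_{\tilde u}-\mathcal K_u|^*+|\mathcal K_{\tilde z}|^*\lesssim n^{-8}$. By independence, $\mathcal K_x=\mathcal K_{\tilde u}\cos^4\tau+\mathcal K_{\tilde z}\sin^4\tau$. The rest of $\Sigma_\tau$ involves only autocovariances. Therefore
\begin{equation}\label{e:Sdot}
\Bigl|\dot\Sigma_\tau-\mathcal K_u\frac d{d\tau}\cos^4\tau\Bigr|^*+\|\dot\mu_\tau\|\lesssim n^{-8}.
\end{equation}

Let $N_\tau$ be an independent centered Gaussian vector with covariance
\[
\cos^4\tau\operatorname{Cov}N_-+(1-\cos^4\tau)\operatorname{Cov}N_+=\operatorname{Cov}N_+-\mathcal K_u\cos^4\tau.
\]
The function $h_\tau=\E h(\cdot+N_\tau)$ has the same derivative bounds as $h$, so it satisfies \eqref{e:H}. Differentiation gives
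\[
\frac d{d\tau}\E h(S+N_\tau)=\E\langle\nabla h_\tau(S),\dot S\rangle-\frac12\langle\E\nabla^2h_\tau(S),\mathcal K_u\rangle\frac d{d\tau}\cos^4\tau.
\]
By \eqref{e:key} with $G=0$ and by \eqref{e:Sdot}, this is $\lesssim\delta$ in absolute value. Integrate in $\tau$, and use the first bound of \eqref{e:close} and its analogue for $z$ at the endpoints. If $\min J>12\Lambda$, then $\mathcal K_x=0$, and the same argument applies with $N_\tau=0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:CR}]
Replacing $\Lambda$ by $\Lambda^7$, we may assume that $\Lambda\ge(\log n)^7$. Let $J=\{j:12\Lambda<j\le p\}$. Define $f(S(u))$ by the formula for $T_n$, with the first sum restricted to $J$ and $\hat{\mathcal C}_n(0)$ replaced by $\mathcal C(0)$.

By \eqref{e:approx}, for both $u$ and $z$ we have $\E\|\hat{\mathcal C}_n(j)-\mathcal C(j)\|_\HS^2\lesssim1/n$ and $\operatorname{Var}(\operatorname{Tr}\hat{\mathcal C}_n(0))\lesssim1/n$. The two modifications thus change the numerator of $T_n$ by $O_P(\Lambda^C+\Lambda^Cp/\sqrt n)=o_P(\sqrt p)$, and its denominator by a factor $1+o_P(1)$. The theorem of Characiejus and Rice, applied to the iid sequence $z$, gives $f(S(z))\xrightarrow{d}N(0,1)$.

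Let $\varphi$ have compact support, with $|\varphi|\le1$ and $\sup|\varphi^{(k)}|\le(ck^2)^k$. Here and below, $c$ does not depend on $n$ or $k$. Such functions determine weak convergence, as one sees by convolving with dilates of $\varrho$. On the support of $\varphi(f)$ we have $\sum_j\mathsf k_j^2\|s_j\|^2\le cp$. Hence $|\nabla f|_*+|\nabla^2f|_*\le c$ there, and higher derivatives of $f$ vanish. The chain rule gives $|\nabla^k\varphi(f)|_*\le(ck^3)^k\le\Lambda^k$ for $k\le L$ and large $n$. Theorem~\ref{t:hilbert} now shows that $\E\varphi(f(S(u)))-\E\varphi(f(S(z)))\to0$.
\end{proof}

\section{Proof of Theorem~\ref{t:sharp}}

(a) Take $\E u_0^2=1$. The coordinates $R_j=(n-j)^{-1/2}\sum_tu_tu_{t-j}$ of $R(u)$ are uncorrelated with unit variance, and $\E R_j^3=(\E u_0^3)^2/\sqrt{n-j}$. Their joint cumulants of order $k$ are $O(n^{1-k/2})$ uniformly in the lags, since only $O(n)$ tuples of products are connected. Put
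\[
Y=p^{-1/2}\sum_{j=1}^p(R_j^3-3R_j).
\]
Then $\E Y\ge c\delta$ for $u$, while $\E Y=0$ for $z$.

We show that $\E Y^r=O(1)$ for every even $r$, for both sequences. The generating function of the Hermite polynomials expresses $\E\prod_{a=1}^r(R_{j_a}^3-3R_{j_a})$ as a sum of products of cumulants. The sum runs over partitions of $r$ triples that have no singleton and no pair inside a triple. A pair joining two triples forces their lags to agree. If $i$ triples meet no pair, there are at most $p^{i+(r-i)/2}$ choices of lags. The $3i$ elements of those triples lie in classes of size $k\ge3$, and each such class contributes $O(n^{1-k/2})=O(n^{-k/6})$. The partition therefore contributes $O((p/n)^{i/2})=O(1)$ to $\E Y^r$.

A maximal coupling and H\"older's inequality now give $c\delta\le c_r\TV(R(u),R(z))^{1-1/r}$. Taking $r$ large proves (a).

(b) Let $Q(s)=\sum_{i,j\ge1,\,i+j\le p}s_is_js_{i+j}$. Every monomial in independent standard normal variables has nonnegative mean. Keeping only the triangles of times $t$, $t-i$, $t-i-j$ gives $\E R_i^\circ R_j^\circ R_{i+j}^\circ\ge(n-i-j)/n^{3/2}$. Hence $\E Q(R^\circ)\ge cp^2/\sqrt n$.

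With $\hat s(\omega)=\sum_js_je^{\mathbf ij\omega}$, Plancherel's identity gives $\|\nabla Q(s)\|^2\le\frac9{2\pi}\int_{-\pi}^\pi|\hat s|^4$. For $s=R^\circ$, the variable $\hat s(\omega)$ is a Gaussian polynomial of degree two with second moment $p$. By hypercontractivity, $\|\nabla Q(R^\circ)\|^2$ has $L^2$ norm $O(p^2)$. The Jacobian of $g\mapsto R^\circ$ has squared operator norm at most $Cn^{-1}\sup_\omega|\sum_{t\le n}g_te^{\mathbf it\omega}|^2$, whose $L^2$ norm is $O(\log n)$. The Gaussian Poincar\'e inequality therefore gives $\operatorname{Var}Q(R^\circ)=O(p^2\log n)$.

Under $N(0,I_p)$, the mean of $Q$ is zero, and the same argument bounds its variance by $O(p^2)$. When $p/\sqrt{n\log n}\to\infty$, Chebyshev's inequality separates the two laws.\qed

\end{document}
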